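# A short proof of Gruslys's theorem on degrees in oriented hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caro and Hansberg asked whether a natural colouring condition guarantees that an $r$-uniform hypergraph has an orientation in which every $p$-set has some degree equal to zero. Gruslys proved that the answer is no for $(r,p)=(4,2)$ and yes when $r$ is large in terms of $p$. His counterexample rests on amalgamation in sparse Ramsey theory. We obtain one by gluing together 90 copies of a minimal Ramsey hypergraph with one edge removed, and we give a short finite proof of the positive result. The only result we quote is the finite Ramsey theorem. As supplements, we answer a question of Gruslys and show that $r\ge p(2^p+2)$ is large enough.

## 1. Introduction

Fix integers $1\le p\le r$. Write $[r]=\{1,\dots,r\}$, and write $X^{(p)}$ for the family of $p$-subsets of $X$. Let $H$ be a finite $r$-uniform hypergraph with vertex set $V$.

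An *orientation* of $H$ assigns to each edge $e$ a bijection $\sigma_e\colon e\to[r]$, which gives the positions of its vertices. For $A\in V^{(p)}$ and $I\in[r]^{(p)}$, the degree $d_I(A)$ is the number of edges $e\supseteq A$ with $\sigma_e(A)=I$. Call the orientation *good* if for every $A$ there is an $I$ with $d_I(A)=0$.

A *colouring* of $H$ is a map $c\colon V^{(p)}\to[r]^{(p)}$, so there are $\binom rp$ colours. A set $U\subseteq V$ is *monochromatic* if $c$ is constant on $U^{(p)}$. The colouring is *proper* if no edge is monochromatic.

By definition, an orientation is good exactly when some colouring $c$ satisfies
$$
\sigma_e(A)\ne c(A)\qquad\text{for all edges } e \text{ and all } A\in e^{(p)}. \tag{1}
$$
**A colouring satisfying (1) is proper.** Indeed, if $e$ were monochromatic with colour $I$, then $A=\sigma_e^{-1}(I)$ would violate (1).

Caro and Hansberg [2] asked whether, conversely, every properly colourable hypergraph has a good orientation. They proved this for $p=1$. The main result of Gruslys [5] is the following.

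**Theorem 1 (Gruslys).**

**(a)** For $r=4$ and $p=2$, some hypergraph has a proper colouring but no good orientation.

**(b)** For every $p$ and all sufficiently large $r$, every properly colourable $r$-uniform hypergraph has a good orientation.

Following [5], say that $f\colon X^{(p)}\to Y^{(p)}$ *fixes an intersection* if $|f(A)\cap f(A')|=|A\cap A'|$ for some $A\neq A'$. Say that $[r]^{(p)}$ has the *fixed intersection property* if every nonconstant map $[r]^{(p)}\to[r]^{(p)}$ fixes an intersection. Gruslys obtains (b) by proving this property for large $r$, and we prove that statement too.

### Previous proofs

The proofs in [5] are the only ones I know of. The proof of (a) there has four stages:

1. An iterated amalgamation builds graphs that are vertex-Ramsey for one graph without being edge-Ramsey for another.
2. A second amalgamation, using the Hales–Jewett theorem, gives the Nešetřil–Rödl theorem [6] on clique-free edge-Ramsey graphs.
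3. A Ramsey statement for joins of clique-free graphs is iterated over the edges of a blow-up.
4. The problem is reduced to one about total colourings, which is solved using stage 1.

The proof of (b) first treats maps on $\mathbb N^{(p)}$, by induction with three cases. It then passes to finite sets by compactness, and gives no bound on $r$.

### What is new

**Section 2 gives a new proof of (a) that uses none of the four stages.** It needs only the fact that every 6-edge-colouring of a large complete graph contains a monochromatic $K_4$.

The idea of forcing colours with gadgets comes from the signal senders of Burr, Erdős and Lovász [1]; see [3] for a multicolour treatment. For graphs, such gadgets take work to build, and one must check that gluing creates no unwanted cliques. Here we choose which 4-sets are edges. The gadget therefore exists by minimality alone, and gluing creates no new constraints. (The example in [5] consists of all the 4-cliques of a graph. Theorem 1 does not ask for this, and we do not claim it for ours.)

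**Section 3 proves (b).** It keeps Gruslys's ingredients: averaging over permutations, induction with Ramsey's theorem, and extension from a set on which $f$ is constant. By tracking a single common point of the images, it removes the infinite version, the case analysis and the compactness argument.

Sections 2 and 3 form the complete proof of Theorem 1. Section 4 proves two further results, which appear to be new and are not needed for Theorem 1.

**Theorem 2.** Let $1\le p\le r$. Every properly colourable $r$-uniform hypergraph has a good orientation if and only if $[r]^{(p)}$ has the fixed intersection property. In particular, there is a counterexample whenever $r=2p\ge4$.

**Theorem 3.** If $r\ge p(2^p+2)$, then $[r]^{(p)}$ has the fixed intersection property.

Theorem 2 answers the first open question in [5, Section 6]. Theorem 3 makes (b) explicit, and its proof uses no Ramsey theory. We do not settle Gruslys's conjecture that the fixed intersection property holds whenever $r\ne2p$.

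We use one external result.

**Ramsey's theorem [7].** For all positive integers $p,k,m$ there is an $N$ such that, whenever $|X|\ge N$, every map from $X^{(p)}$ to a $k$-element set is constant on $M^{(p)}$ for some $m$-set $M\subseteq X$.

## 2. The counterexample

### The gadget

By Ramsey's theorem, a large complete $r$-uniform hypergraph has no proper colouring. Delete its edges one at a time until it first becomes properly colourable. Let $S$ be the result, and let $s$ be the last edge deleted. Then $s$ is monochromatic in every proper colouring of $S$. By permuting the colours, we can give $s$ any colour we like.

To *attach a gadget* to an $r$-set $U$, add a copy of $S$ in which $s$ is identified with $U$ and all other vertices are new. Suppose we attach gadgets to several $r$-subsets of a set $V_0$. Then:

- **(G1)** In every proper colouring, each of these $r$-sets is monochromatic.
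- **(G2)** Every colouring of $V_0^{(p)}$ that makes each of these $r$-sets monochromatic extends to a colouring in which no gadget edge is monochromatic.

For (G2), colour each copy of $S$ properly, with the required colour on $s$. There is no conflict, because a $p$-set containing a new vertex lies in at most one copy. Colour all remaining $p$-sets arbitrarily.

### Proof of Theorem 1(a)

Let $r=4$ and $p=2$. Take six 2-sets $X_1,\dots,X_6$ and fifteen 4-sets $e_{ij}$ $(1\le i<j\le 6)$, all pairwise disjoint. In $e_{ij}$, give two disjoint pairs the label $i$ and the other four pairs the label $j$. Thus complementary pairs in $e_{ij}$ have the same label.

For each labelled pair $A$, attach a gadget to the 4-set $A\cup X_k$, where $k$ is the label of $A$. The edges of $H$ are the fifteen sets $e_{ij}$ and the edges of these 90 gadgets.

*$H$ has a proper colouring.* Two of the sets $A\cup X_k$ with different values of $k$ share at most one vertex. So we may give the $k$-th colour to all pairs inside each such set $A\cup X_k$, and extend by (G2). No gadget edge is monochromatic, and each $e_{ij}$ receives two colours.

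*$H$ has no good orientation.* Suppose that an orientation and a colouring $c$ satisfy (1). Then $c$ is proper, so by (G1) every pair labelled $k$ has colour $c(X_k)$. Since $e_{ij}$ is not monochromatic, $c(X_i)\ne c(X_j)$ for all $i<j$.

Hence $X_1,\dots,X_6$ receive all six colours. Choose $i<j$ such that $c(X_i)$ and $c(X_j)$ are $\{1,2\}$ and $\{3,4\}$ in some order. Let $A$ consist of the first two vertices of the oriented edge $e_{ij}$, and $B$ of the last two. These pairs have the same label, so they have the same colour. If that colour is $\{1,2\}$, then $A$ violates (1). If it is $\{3,4\}$, then $B$ does. ∎

## 3. Large uniformity

The first lemma is Gruslys's averaging argument, stated as an equivalence.

**Lemma 4.** For $f\colon[r]^{(p)}\to[r]^{(p)}$ and a permutation $\sigma$ of $[r]$, let $N(\sigma)$ be the number of sets $A$ with $\sigma(A)=f(A)$. If $f$ fixes an intersection, then $N(\sigma)=0$ for some $\sigma$. Otherwise $N(\sigma)=1$ for every $\sigma$.

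*Proof.* For a uniformly random $\sigma$, each of the $\binom rp$ events $\sigma(A)=f(A)$ has probability $1/\binom rp$. So $N$ has mean $1$. Some permutation maps $A$ to $f(A)$ and $A'$ to $f(A')$ if and only if $|A\cap A'|=|f(A)\cap f(A')|$. Thus $N$ takes a value greater than $1$ if and only if $f$ fixes an intersection. Both claims follow. ∎

**Lemma 5.** For every $p$ there is an $n_p$ such that, if $X$ is finite with $|X|\ge n_p$ and $f\colon X^{(p)}\to Y^{(p)}$ fixes no intersection, then $f$ is constant.

*Proof.* We use induction on $p$. For $p=1$, any two values of $f$ are intersecting singletons, so they are equal.

Let $p\ge2$ and fix $A_0\in X^{(p)}$. For every $p$-set $A$ disjoint from $A_0$, the set $f(A)\cap f(A_0)$ is nonempty. Assign one of its points to $A$. There are only $p$ possible points, so for $|X|$ large Ramsey's theorem gives a set $M$ of size $\max(n_{p-1}+1,\,2p-1)$ and a point $b$ with $b\in f(A)$ for all $A\in M^{(p)}$.

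For each $a\in M$, the map $D\mapsto f(D\cup\{a\})\setminus\{b\}$ on $(M\setminus\{a\})^{(p-1)}$ fixes no intersection, because both intersection sizes drop by one. By induction it is constant. So $f$ agrees on any two intersecting $p$-subsets of $M$. As $p\ge2$, any two $p$-subsets of $M$ both meet a third, so $f$ takes a single value $B$ on $M^{(p)}$.

Enlarge $M$ to a maximal subset of $X$ with this last property. If $M\ne X$, there is a $p$-set $A$ with $|A\cap M|=p-1$ and $f(A)\ne B$. Put $t=|f(A)\cap B|\le p-1$. Since $|M\setminus A|\ge p$, some $A'\in M^{(p)}$ has $|A\cap A'|=t=|f(A)\cap f(A')|$. This is a contradiction, so $M=X$. ∎

### Proof of Theorem 1(b)

Let $r\ge n_p$. By Lemma 5, $[r]^{(p)}$ has the fixed intersection property. Let $c$ be a proper colouring and $e$ an edge, and identify $e$ with $[r]$. The restriction of $c$ to $e^{(p)}$ is nonconstant, so it fixes an intersection. Lemma 4 gives a bijection $\sigma_e$ with $\sigma_e(A)\ne c(A)$ for all $A\in e^{(p)}$. Doing this for every edge gives (1). ∎

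This completes the proof of Theorem 1.

## 4. Two supplements

### 4.1. Proof of Theorem 2

The "if" direction is the argument just given. For the converse, suppose that $f\colon[r]^{(p)}\to[r]^{(p)}$ is nonconstant and fixes no intersection. Then $p<r$. We repeat the construction of Section 2 with all nonconstant patterns.

Take an $r$-set $X_I$ for each colour $I$, and a copy $e_g$ of $[r]$ for each nonconstant map $g\colon[r]^{(p)}\to[r]^{(p)}$, all pairwise disjoint. For each $g$ and each $A\in e_g^{(p)}$, attach a gadget to every $r$-subset of $A\cup X_{g(A)}$. The edges of $H$ are the sets $e_g$ and the gadget edges.

Two of the sets $A\cup X_{g(A)}$ with different values of $g(A)$ share fewer than $p$ vertices. So we may give colour $g(A)$ to all $p$-subsets of $A\cup X_{g(A)}$, and extend by (G2). Each $e_g$ is coloured by the nonconstant map $g$, so this colouring is proper.

Now suppose that an orientation and a colouring $c$ satisfy (1). By (G1), all $r$-subsets of $A\cup X_{g(A)}$ are monochromatic. As $p<r$, two $p$-subsets of this set that differ in one element lie in a common $r$-subset. Hence the whole set is monochromatic.

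Every colour is a value of some $g$. So each $X_I$ is monochromatic, say with colour $\varphi(I)$, and $c=\varphi\circ g$ on $e_g^{(p)}$. For $I\neq J$, an edge $e_g$ where $g$ has image $\{I,J\}$ shows that $\varphi(I)\ne\varphi(J)$. Thus $\varphi$ is a permutation of the colours. For $g=\varphi^{-1}\circ f$ we have $c=f$ on $e_g^{(p)}$, and by Lemma 4 every orientation of this edge violates (1).

Finally, let $r=2p\ge4$. As in [5], split $[r]$ into $p$-sets $I$ and $J$, put $f(I)=f(J)=I$, and put $f(A)=J$ for all other $A$. This map is nonconstant. For every permutation $\sigma$, the complementary sets $\sigma^{-1}(I)$ and $\sigma^{-1}(J)$ have the same image under $f$, so one of them satisfies $\sigma(A)=f(A)$. By Lemma 4, $f$ fixes no intersection. ∎

### 4.2. Proof of Theorem 3

Let $r\ge p(2^p+2)$, and suppose that $f\colon[r]^{(p)}\to[r]^{(p)}$ fixes no intersection. We show that $f$ is constant.

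For $1\le j\le p$, a *$j$-frame* is a sequence $P=((a_1,b_1),\dots,(a_j,b_j))$ formed from $2j$ distinct points of $[r]$. Define
$$
\chi_P(A)=\prod_{i=1}^j\bigl(\mathbf 1_A(a_i)-\mathbf 1_A(b_i)\bigr).
$$
These are the standard signed functions from the theory of integral designs (compare [4]). We need no results about them.

**Step 1.** *For any two $j$-frames $P$ and $P'$,*
$$
\sum_{A\in[r]^{(p)}}\chi_P(A)\,\chi_{P'}(f(A))=0. \tag{2}
$$

Consider the permutations $\sigma$ that map the $i$-th pair of $P$ onto the $i$-th pair of $P'$, in either order, for every $i$. Give $\sigma$ weight $(-1)^k$, where $k$ is the number of pairs whose order is reversed. The total weight is zero. By Lemma 4, we may group these permutations by the unique $A$ with $\sigma(A)=f(A)$.

- If $\chi_P(A)=0$, then $A$ contains both or neither of the points of some pair of $P$. Precomposing with the transposition of that pair preserves the group and negates weights. So the group has total weight zero.
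- If $\chi_P(A)\ne0$ and $\chi_{P'}(f(A))=0$, the group is empty.
- Otherwise the group has $(p-j)!\,(r-p-j)!$ members, each of weight $\chi_P(A)\chi_{P'}(f(A))$.

Summing over $A$ proves (2).

**Step 2.** A *base* for a $j$-frame $P$ is a $(p-j)$-subset $R$ of $[r]$ avoiding the points of $P$. Let $Q(P,R)$ consist of the $2^j$ sets obtained by adding to $R$ one point from each pair of $P$. As $R$ varies, these families partition the support of $\chi_P$ in $[r]^{(p)}$. For a real function $h$ on $[r]^{(p)}$, put
$$
\Delta_{P,R}(h)=\sum_{A\in Q(P,R)}\chi_P(A)\,h(f(A)).
$$
Let $h_T(B)$ be $1$ if $T\subseteq B$ and $0$ otherwise. We prove, by downward induction on $j=p,\dots,1$, that
$$
\Delta_{P,R}(h_T)=0\quad\text{for all $j$-frames $P$, bases $R$ and $j$-sets $T$.} \tag{3}
$$

First, *$\Delta_{P,R}(h_T)$ does not depend on $R$.* For $j=p$ there is only one base. For $j<p$ it suffices to compare bases $R_0\cup\{a\}$ and $R_0\cup\{b\}$ that differ in one point. Let $P^+$ be $P$ with $(a,b)$ appended. The difference of the two values is
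$$
\Delta_{P^+,R_0}(h_T)=\frac1{p-j}\sum_{t\in[r]\setminus T}\Delta_{P^+,R_0}(h_{T\cup\{t\}}),
$$
which is zero by induction.

Now fix $P$, $R$ and $T=\{t_1,\dots,t_j\}$. The set $T$ and the sets $f(A)$ with $A\in Q(P,R)$ together cover at most $p+p2^p$ points. Choose distinct points $u_1,\dots,u_j$ outside all of them, and let $P'=((t_1,u_1),\dots,(t_j,u_j))$. Then
$$
\Delta_{P,R}(h_T)=\Delta_{P,R}(\chi_{P'}).
$$
Expanding the product shows that $\chi_{P'}$ is a linear combination of functions $h_{T'}$ with $|T'|=j$. So $\Delta_{P,R'}(\chi_{P'})$ has the same value for every base $R'$. By (2), these values sum to zero, so each is zero. This proves (3).

For $j=1$, statement (3) says that every point lies in both or neither of $f(R\cup\{a_1\})$ and $f(R\cup\{b_1\})$. Thus exchanging one point of $A$ never changes $f(A)$, and $f$ is constant. ∎

## References

[1] S. A. Burr, P. Erdős and L. Lovász, On graphs of Ramsey type, *Ars Combin.* 1 (1976), 167–190.

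[2] Y. Caro and A. Hansberg, Degrees in oriented hypergraphs and Ramsey $p$-chromatic number, *Electron. J. Combin.* 19(3) (2012), P16.

[3] J. Fox, A. Grinshpun, A. Liebenau, Y. Person and T. Szabó, On the minimum degree of minimal Ramsey graphs for multiple colours, arXiv:1502.02881.

[4] J. E. Graver and W. B. Jurkat, The module structure of integral designs, *J. Combin. Theory Ser. A* 15 (1973), 75–90.

[5] V. Gruslys, Degrees in oriented hypergraphs and sparse Ramsey theory, arXiv:1311.7082 (2013).

[6] J. Nešetřil and V. Rödl, The Ramsey property for graphs with forbidden complete subgraphs, *J. Combin. Theory Ser. B* 20 (1976), 243–249.

[7] F. P. Ramsey, On a problem of formal logic, *Proc. London Math. Soc.* (2) 30 (1930), 264–286.
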